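\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Terminal blow-ups and minimal log discrepancies]{Terminal blow-ups compute minimal log discrepancies of terminal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

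\begin{abstract}
We prove a conjecture of Han, Liu and Luo: if a pair on a terminal threefold germ has minimal log discrepancy at least $1$, then this number is computed by a divisorial contraction from a terminal threefold. We also show that the divisorial contractions of minimal discrepancy to a singular terminal point correspond exactly to the maximal valuations of minimal discrepancy. The analogue of the conjecture fails in dimension four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$.

The minimal log discrepancy (mld) of a germ $(X\ni x,B)$ is the infimum of the log discrepancies $a(E,X,B)$ of the prime divisors $E$ with center $x$. Divisors attaining it are hard to describe. When the mld exceeds $1$, the minimal model program does not even guarantee that one of them can be extracted by a divisorial contraction. On a smooth surface, Kawakita showed that they come from weighted blow-ups \cite{Kwk17}; see also \cite{Blu21}.

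A \emph{terminal extraction} of $X\ni x$ is a projective birational morphism $f\colon Y\to X$ such that $Y$ is terminal, the exceptional locus is a prime divisor $E$ with $f(E)=x$, and $-E$ is $f$-ample. It is a \emph{terminal blow-up} of $(X\ni x,B)$ if moreover $a(E,X,B)=\mld(X\ni x,B)$.

In their proof of the ACC for mlds of terminal threefolds, Han, Liu and Luo constructed terminal blow-ups when the mld equals $1$, and when it is at least $1$ and $x$ is smooth or of type $cA/n$ \cite[Lemmas 2.35, 3.4, 3.5]{HLL22}. They conjectured the same for all terminal threefold germs \cite[Conjecture 7.1]{HLL22}. Our main theorem proves this conjecture in a stronger form.

\begin{thm}\label{thm: main}
Let $(X\ni x,B)$ be a threefold germ such that $X$ is terminal and $\mld(X\ni x,B)\geq 1$. Then $(X\ni x,B)$ has a terminal blow-up. Its exceptional divisor $E$ can be chosen to minimize $a(E,X,0)$ among all divisors computing $\mld(X\ni x,B)$.
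\end{thm}

Here $x$ is a closed point, $B$ is an effective $\Rr$-Cartier $\Rr$-divisor, and $X$ need not be $\Qq$-factorial. Near the generic point of a curve, the ordinary blow-up already has the required property \cite[Lemma 2.6]{HLL22}. Theorem \ref{thm: main} is false for fourfolds, even for isolated hypersurface singularities with $B=0$ (Example \ref{exa: fourfold}).

Combined with \cite[Theorem 1.2]{HLL22}, it answers both parts of \cite[Question 7.3]{HLL22} for these germs.

\begin{cor}\label{cor: bounded}
Let $\Gamma\subset[0,1]$ be a DCC set. There is an integer $l$, depending only on $\Gamma$, such that every germ as in Theorem \ref{thm: main} with coefficients in $\Gamma$ has a terminal blow-up with $a(E,X,0)\leq l$.
\end{cor}

\noindent\textbf{Contractions of minimal discrepancy.} Over a singular terminal threefold point of index $n$, the smallest discrepancy is $\frac1n$ \cite{Kwm92,Mar96}. For $n\geq 2$, Hayakawa listed the terminal extractions of this discrepancy case by case \cite{Hay99,Hay00}. We give one criterion for all types of singularities, including the Gorenstein ones. For prime divisors $F,F'$ over $X\ni x$ and $\lambda>0$, write $F\succeq\lambda F'$ if $\mult_Fh\geq\lambda\mult_{F'}h$ for all $h\in\Oo_{X,x}$.

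\begin{thm}\label{thm: maximal}
Let $x\in X$ be a singular terminal threefold point of index $n$, and let $\mathcal M$ be the set of prime divisors over $X\ni x$ of discrepancy $\frac1n$.
\begin{enumerate}
\item For each $F\in\mathcal M$ there is a terminal extraction whose exceptional divisor $E$ satisfies $E\in\mathcal M$ and $E\succeq F$.
\item An element of $\mathcal M$ is the exceptional divisor of a terminal extraction if and only if it is maximal in $(\mathcal M,\succeq)$.
\end{enumerate}
\end{thm}

\noindent\textbf{Mlds and canonical thresholds.} The proof also shows that, apart from cases of very small discrepancy, the mld is determined by the canonical threshold of the maximal ideal $\fm_x$.

\begin{thm}\label{thm: threshold}
In the setting of Theorem \ref{thm: main}, let $n$ be the index of $X\ni x$ and $t:=\ct(X\ni x,B;\fm_x)$. Then
$$1+t\leq\mld(X\ni x,B)\leq 1+2t.$$
If the first inequality is strict, then $n\leq 2$ and $(X\ni x,B)$ has a terminal blow-up with $a(E,X,0)\leq 1+\frac2n$.
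\end{thm}

The upper bound is attained with $t>0$ (Remark \ref{rem: sharp}).

These theorems are confined to dimension three. We do not prove the ACC for mlds in higher dimensions, which after Landi's preprint \cite{Lan26} on lower semicontinuity is the remaining input to Shokurov's approach to termination of flips. Nor do we prove the general boundedness conjecture \cite[Conjecture 7.2]{HLL22}.

\medskip

\noindent\textbf{Sketch of the proof of Theorem \ref{thm: main}.} The first step is taken from \cite[Lemmas 3.4, 3.5]{HLL22}. A terminal extraction $Y\to X$ of a divisor $E$ computes the canonical threshold of $\fm_x$, and $E$ computes the mld if $\mult_E\fm_x=1$. Otherwise Kawakita's classification and his Riemann--Roch method \cite{Kwk03,Kwk05,Kwk12} leave three numerical types.

For these we make two new observations. First, if $E$ does not compute the mld, then the Kawamata blow-up of a quotient point of $Y$ does, and its divisor $G$ has minimal discrepancy over $X$. Second, $G$ is dominated by a terminal extraction of minimal discrepancy, unless an extraction of one of the same three types dominates $2G$. A comparison of colengths of valuation ideals excludes this. Related blow-ups of points of $Y$ were used by J.~A.~Chen to factor divisorial contractions \cite{Che14}.

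\section{Preliminaries}

Except in Section \ref{sec: questions}, $x\in X$ is a closed point of a terminal threefold, $n$ is its index, and $\fm:=\fm_x$. We shrink $X$ around $x$ when necessary. This is harmless, since a terminal extraction is an isomorphism away from $x$.

\subsection{Discrepancies and multiplicities}
For a prime divisor $F$ over $X\ni x$, put
$$k_{X,B}(F):=a(F,X,B)-1,\qquad k_X(F):=k_{X,0}(F)\in\tfrac1n\Zz_{>0},$$
and $\aaa_m(F):=\{h\in\Oo_{X,x}\mid\mult_Fh\geq m\}$. If $\mld(X\ni x,B)\geq1$ and $\aaa$ is an $\fm$-primary ideal, put
$$\ct(X\ni x,B;\aaa):=\inf_F\frac{k_{X,B}(F)}{\mult_F\aaa},$$
where $F$ runs over the prime divisors over $X\ni x$.

An effective $\Rr$-Cartier $\Rr$-divisor is locally a non-negative combination of effective Cartier divisors. So $F\succeq F'$ implies $\mult_FB\geq\mult_{F'}B$.

Let $Y\to X$ be a terminal extraction of $E$, and let $B_Y$ be the strict transform of $B$. For every $F$ over $X\ni x$ we have $\mult_FE>0$ and
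\begin{align}
k_{X,B}(F)&=k_{Y,B_Y}(F)+k_{X,B}(E)\mult_FE,\label{eq: chain}\\
\mult_F\fm&\geq\mult_E\fm\cdot\mult_FE.\label{eq: order}
\end{align}

If $x$ is singular, there is a prime divisor $S\ni x$ such that $K_X+S\sim0$ and $(X,S)$ is canonical near $x$. This is Reid's general elephant \cite[(6.4)(B)]{Rei87}; see \cite[Appendix B]{HLL22} for its algebraicity. For $n=1$ it is a general hyperplane section through $x$. As $nS$ is Cartier,
\begin{equation}\label{eq: elephant}
1\leq\mult_F\fm\leq n\mult_FS\leq n\,k_X(F)
\end{equation}
for every $F$ over $X\ni x$.

\subsection{Terminal extractions computing thresholds}

\begin{lem}\label{lem: threshold}
Assume that $\mld(X\ni x,B)\geq1$, and let $\aaa$ be an $\fm$-primary ideal. Then there is a terminal extraction whose exceptional divisor $E$ satisfies
$$k_{X,B}(E)=\ct(X\ni x,B;\aaa)\cdot\mult_E\aaa.$$
\end{lem}

\begin{proof}
Let $W\to X$ be a log resolution of $(X,B)$ and $\aaa$. The fiber over $x$ is a divisor. Let $t\geq0$ be the minimum of $k_{X,B}(F)/\mult_F\aaa$ over its components $F$. Choose an integer $N>t$ and divisors $D_1,\dots,D_N$ of general elements of $\aaa$. Set $B':=B+\frac tN\sum D_i$.

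The exceptional locus and the strict transforms of $B$ and the $D_i$ form a reduced snc divisor $\Sigma=\sum\Sigma_j$ on $W$. For every $F$ over $X\ni x$,
$$a(F,X,B')=a(F,W,\Sigma)+\sum_ja(\Sigma_j,X,B')\mult_F\Sigma_j.$$
All terms are non-negative. The components over $x$ have $a(\Sigma_j,X,B')\geq1$, with equality for at least one of them. Hence $\mld(X\ni x,B')=1$. Since $\mult_FD_i\geq\mult_F\aaa$, this also gives $t=\ct(X\ni x,B;\aaa)$.

By \cite[Lemma 2.35]{HLL22}, a germ with terminal underlying variety and mld equal to $1$ has a terminal blow-up. Let $E$ be its divisor for $(X\ni x,B')$. The $D_i$ have log discrepancy $1-\frac tN>0$. So by the displayed formula, the center of $E$ on $W$ lies in none of their strict transforms. Thus $\mult_ED_i=\mult_E\aaa$ for all $i$, and $k_{X,B}(E)=t\mult_E\aaa$.
\end{proof}

Let $Q\in Y$ be a terminal cyclic quotient point of type $\frac1r(c,r-c,1)$, where $0<c<r$. By \cite{Kwm96}, its only terminal extraction is the weighted blow-up with weights $\frac1r(c,r-c,1)$. We call the exceptional divisor $G$ the \emph{Kawamata divisor} of $Q$. It has $k_Y(G)=\frac1r$. The following consequence is standard.

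\begin{lem}\label{lem: kawamata}
Let $B_Y\geq0$ be an $\Rr$-divisor near $Q$ with $k_{Y,B_Y}(G)\geq0$. Then $k_{Y,B_Y}(F)\geq k_{Y,B_Y}(G)$ for every prime divisor $F$ over $Y\ni Q$.
\end{lem}

\begin{proof}
Let $0\neq h\in\fm_Q$. Apply Lemma \ref{lem: threshold} to $(Y\ni Q,0)$ and the ideal $(h)+\fm_Q^N$ with $N\gg0$. The resulting divisor must be $G$, so $\mult_Fh\leq r\,k_Y(F)\mult_Gh$. The same inequality follows for $B_Y$. Hence $k_{Y,B_Y}(F)\geq r\,k_Y(F)\,k_{Y,B_Y}(G)$, and $r\,k_Y(F)\geq1$.
\end{proof}

\subsection{Baskets and the singular Riemann--Roch formula}
Let $f\colon Y\to X$ be a terminal extraction, and write
$$K_Y=f^*K_X+\alpha E,\qquad\alpha=\frac an,\qquad a\in\Zz_{>0}.$$
Let $Q$ run over the fictitious singularities of $Y$ along $E$, of types $\frac1{r_Q}(1,-1,b_Q)$. At $Q$ we have $E\sim e_QK_Y$ for some integer $e_Q$. After changing the sign of $b_Q$ if necessary, $e_Qb_Q\equiv v_Q\pmod{r_Q}$ with $0\leq v_Q\leq\frac{r_Q}2$. The \emph{basket} $J$ is the collection of the pairs $(r_Q,v_Q)$ with $v_Q\neq0$, counted with repetition.

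We need the following part of Kawakita's classification.

\begin{thm}[Kawakita]\label{thm: kawakita}
Assume that $a\geq2$.
\begin{enumerate}
\item If $n=1$ and $f_*\Oo_Y(-2E)=\fm$, then $a=2$, and $J$ is $\{(7,3)\}$ or $\{(3,1),(5,2)\}$.
\item If $n\geq2$, then either $a=n=2$, or $f$ is analytically a weighted blow-up in which an invariant coordinate has order $1$ along $E$.
\end{enumerate}
\end{thm}

Part (1) is type I of the numerical classification in \cite[\S1]{Kwk03}. Part (2) is contained in \cite[Theorems 1.2 and 1.3]{Kwk05} and its supplement \cite{Kwk12}. Indeed, in the contractions of ordinary type the coordinate $x_4$ is invariant of weight $1$; see also \cite[Theorem 2.31]{HLL22}. A contraction of exceptional type with $a,n\geq2$ either has $a=n=2$, or is the contraction to a $cD/2$ point with $a=4$. The latter has weights $(\frac{r+1}2,\frac{r-1}2,2,1,r)$ on $\Cc^5/\frac12(1,1,1,0,0)$.

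Next we recall Kawakita's use of Riemann--Roch \cite[\S2]{Kwk05}. Compactify $X$ to a projective terminal threefold, and put
$$\chi_{i,j}:=\chi(\Oo_Y(iK_Y+jE))-\chi(\Oo_Y(iK_Y+(j-1)E)),\qquad
\beta_Q(u):=\frac{\bar u(r_Q-\bar u)}{2r_Q},$$
where $\bar u$ is the residue of $u$ modulo $r_Q$. The function $\beta_Q$ is even. We drop the subscript $Q$ inside sums. Reid's formula \cite[Theorem 10.2]{Rei87} gives
\begin{equation}\label{eq: rr}
\chi_{i+1,j}-\chi_{i,j}=\Big(\alpha i+j-\frac12\Big)\alpha E^3+\sum_Q\big(\beta(ib+jv)-\beta(ib+(j-1)v)\big).
\end{equation}
If $\alpha i+j\leq\alpha$, relative Kawamata--Viehweg vanishing gives
\begin{equation}\label{eq: vanishing}
\chi_{i,j}=\dim f_*\Oo_Y(iK_Y+jE)\big/f_*\Oo_Y(iK_Y+(j-1)E).
\end{equation}
A section of $\Oo_X(iK_X)$ with divisor $D$ lies in $f_*\Oo_Y(iK_Y+jE)$ exactly when the integer $\mult_ED+\alpha i+j$ is non-negative. So $\chi_{i,j}=0$ if $0<\alpha i+j\leq\alpha$. If $\alpha i+j=0$, then $\chi_{i,j}$ is $1$ when $n\mid i$ and $0$ otherwise. In particular, \eqref{eq: rr} at $(i,j)=(0,0)$ reads
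\begin{equation}\label{eq: degree}
\frac{\alpha}2E^3+\sum_Q\beta(v)=1.
\end{equation}

\section{Special extractions}

\begin{defn}
A terminal extraction is \emph{special} if its exceptional divisor $E$ satisfies $\mult_E\fm\geq2$.
\end{defn}

Throughout this section, $f\colon Y\to X$ is a special extraction of $E$.

\subsection{Numerical types}
The three types below appear in the tables of \cite{Kwk05}. We derive the data that we need.

\begin{lem}\label{lem: types}
The point $x$ is singular, $a=\mult_E\fm=2$, and one of the following holds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Case & $n$ & $E^3$ & Points of $Y$ where $E$ is not Cartier\\
\hline
\textup{(i)} & $1$ & $1/7$ & $\frac17(1,-1,1)$\\
\textup{(ii)} & $1$ & $1/15$ & $\frac13(1,-1,1)$, $\frac15(1,-1,1)$\\
\textup{(iii)} & $2$ & $1/6$ & $\frac12(1,1,1)$, $\frac16(1,-1,1)$\\
\hline
\end{tabular}
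\end{center}
In case \textup{(iii)}, $K_Y-E$ is not Cartier at the point of index $6$, and $\dim\aaa_2(E)/\aaa_3(E)=1$.
\end{lem}

\begin{proof}
A terminal extraction of a smooth point is a weighted blow-up with one weight equal to $1$ \cite{Kwk01}. So $x$ is singular, and $2\leq\mult_E\fm\leq a$ by \eqref{eq: elephant}. By Theorem \ref{thm: kawakita}, $a=2$ and $n\leq2$.

\medskip
\noindent\textbf{Case 1.} $n=1$. The basket is given by Theorem \ref{thm: kawakita}(1), and $E^3$ by \eqref{eq: degree}. Since $K_Y\sim2E$ near $E$, each member of $J$ has $b\equiv2v\equiv-1\pmod r$.

\medskip
\noindent\textbf{Case 2.} $n=2$, so that $\alpha=1$. We have $\chi_{1,-1}=0$, and $\chi_{0,-1}=0$ because $f$ is special. By \eqref{eq: rr} at $(0,-1)$ and \eqref{eq: degree},
$$3=\sum_Q\big(4\beta(v)-\beta(2v)\big)=\sum_Qv.$$
Also $\chi_{0,1}=\chi_{-1,1}=0$. By \eqref{eq: rr} at $(-1,1)$ and \eqref{eq: degree},
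$$1=\sum_Q\big(\beta(v)+\beta(v-b)-\beta(b)\big).$$
As $2(K_Y-E)$ is Cartier, at each $Q$ either $b\equiv v$, or $r$ is even and $b\equiv v+\frac r2$. Call $Q$ \emph{twisted} in the second case. This means that $K_Y-E$ is not Cartier there. The last summand equals $\frac v2$ if $Q$ is twisted and $0$ otherwise. So the $v_Q$ of the twisted points add up to $2$, and $J$ has exactly one other member $(r_0,1)$. That member has $\beta(v)=\frac{r_0-1}{2r_0}\geq\frac14$.

We have $\sum\beta(v)<1$ by \eqref{eq: degree}, and $\gcd(v+\frac r2,r)=1$ at a twisted point. A twisted point with $v=1$ therefore has $4\mid r$ and $\beta(v)\geq\frac38$. Two such points would force $\sum\beta(v)\geq1$. So $J$ has a single twisted member, and it has $v=2$. For it, $\frac r2$ is odd, $r\geq4$, and $\beta(v)=1-\frac2r<\frac34$. Thus $r=6$ and $b\equiv-1$. It follows that $r_0=2$ and $E^3=\frac16$.

Now \eqref{eq: rr} at $(-1,0)$ and $(-2,0)$ gives
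$$\chi_{0,0}-\chi_{-1,0}=-\tfrac14+\tfrac14+0=0,\qquad
\chi_{-1,0}-\chi_{-2,0}=-\tfrac5{12}-\tfrac14+\tfrac23=0.$$
Since $2K_X$ is Cartier, \eqref{eq: vanishing} shows that $\dim\aaa_2(E)/\aaa_3(E)=\chi_{-2,0}=1$.

\medskip
It remains to pass from fictitious points to actual ones. By \cite[(6.4)]{Rei87}, a non-Gorenstein terminal point that is not a cyclic quotient has either a fictitious singularity of index $4$, or at least two fictitious singularities, all of the same type. In our three baskets the indices are distinct and different from $4$. So the points where $E$ is not Cartier are cyclic quotient points, one for each member of $J$. Finally, $\frac1r(1,-1,-1)\cong\frac1r(1,-1,1)$.
\end{proof}

\subsection{Divisors along which the maximal ideal has order one}

\begin{lem}\label{lem: order one}
Let $F$ be a prime divisor over $X\ni x$ with $\mult_F\fm=1$. Then the center of $F$ on $Y$ is one of the points $Q$ of index $r\geq3$ listed in Lemma \ref{lem: types}. The Kawamata divisor $G$ of $Q$ satisfies
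$$F\succeq G,\qquad\mult_GE=\mult_FE=\frac{r-n}{2r},\qquad k_X(G)=\frac1n.$$
\end{lem}

\begin{proof}
By \eqref{eq: order}, $0<\mult_FE\leq\frac12$. So the center of $F$ is a point $Q$ where $E$ is not Cartier.

\medskip
\noindent\textbf{Step 1.} We exclude the point of index $2$ in case (iii). There we would have $\mult_FE=\frac12$. Let $S$ be a general elephant and $h_0$ an equation of $2S$. By \eqref{eq: elephant}, $\mult_ES=1$. So the strict transform $S_Y$ is linearly equivalent to $-K_Y$, and it passes through the non-Gorenstein point $Q$. Hence $\mult_Eh_0=2$ and
$$\mult_Fh_0=2\mult_FS_Y+2\mult_FE>1.$$
By Lemma \ref{lem: types}, $\fm=\aaa_2(E)=\Cc h_0+\aaa_3(E)$. Elements of $\aaa_3(E)$ have order at least $\frac32$ along $F$. Thus $\mult_F\fm>1$, a contradiction.

\medskip
\noindent\textbf{Step 2.} Now $r\in\{3,5,6,7\}$. Choose analytic coordinates $y_1,y_2,y_3$ of $\mu_r$-weights $1,-1,1$ on the index one cover of $Q$. Let $\varphi$ be a semi-invariant equation of $E$, of weight $w\in[0,r)$.

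An equation of an anticanonical divisor has weight $1$. If $n=1$, then $K_Y-2E$ is Cartier, so $1+2w\equiv0\pmod r$. If $n=2$, then $K_Y-E$ has order $2$ in the local class group, so $1+w\equiv3\pmod6$. In both cases $w=\frac{r-n}2$.

There is an integer $s\in[0,r)$ such that every non-zero semi-invariant of weight $u$ has order $\equiv\frac{su}r\pmod\Zz$ along $F$. We have $s\neq0$ because $\mult_FE\notin\Zz$. We claim that $s=1$.

If $2\leq s\leq r-2$, then $r\geq5$ and $\mult_Fy_i\geq\frac2r$ for all $i$. In this case $w\not\equiv0,\pm1\pmod r$, so $\varphi$ has no constant or linear term. Then $\mult_FE\geq\frac4r>\frac12$, which is impossible. If $s=r-1$, then $\mult_FE\equiv-\frac wr\pmod\Zz$, so $\mult_FE\geq\frac{r+n}{2r}>\frac12$, which is again impossible. This proves the claim.

\medskip
\noindent\textbf{Step 3.} Since $s=1$, we have $\mult_FE=\frac wr$. Moreover, the orders of $y_1,y_2,y_3$ along $F$ are at least $\frac1r,\frac{r-1}r,\frac1r$. These are the weights of the monomial valuation $G$. So $\mult_F\geq\mult_G$ on all semi-invariants, and in particular $F\succeq G$. As $0<\mult_GE\leq\frac wr$ and $\mult_GE\equiv\frac wr\pmod\Zz$, we get $\mult_GE=\frac wr$. By \eqref{eq: chain},
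\[k_X(G)=\frac1r+\frac2n\cdot\frac{r-n}{2r}=\frac1n.\qedhere\]
\end{proof}

\subsection{A colength estimate}

\begin{lem}\label{lem: colength}
There is no prime divisor $F$ over $X\ni x$ with $E\succeq2F$.
\end{lem}

\begin{proof}
Suppose that $E\succeq2F$. Since $\mult_E\fm=2$, we have $\mult_F\fm=1$. Take $Q,r,G$ and $\varphi$ as in Lemma \ref{lem: order one} and its proof. Then $E\succeq2G$, so
\begin{equation}\label{eq: inclusion}
\aaa_j(G)\subset\aaa_{2j}(E)\qquad\text{for all }j\geq0.
\end{equation}

Let $h\in\aaa_j(G)$. By \eqref{eq: inclusion}, $h=\varphi^{2j}h'$ on the index one cover of $Q$, with $h'$ holomorphic. Since $\mult_G\varphi=\frac{r-n}{2r}$,
$$\mult_Gh'=\frac{nj}r+(\mult_Gh-j).$$
Give $y_1,y_2,y_3$ the degrees $1,r-1,1$, and send $h$ to the part of $h'$ of degree $nj$. This map is linear with kernel $\aaa_{j+1}(G)$. Counting monomials of degree $nj$, we find
$$\dim\aaa_j(G)/\aaa_{j+1}(G)\leq\frac{(nj)^2}{2(r-1)}+O(j).$$

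On the other hand, $\dim\Oo_{X,x}/\aaa_m(E)=\frac16E^3m^3+o(m^3)$ because $-E$ is $f$-ample. Using \eqref{eq: inclusion} again,
$$\frac{8E^3}6j^3+o(j^3)=\dim\Oo_{X,x}/\aaa_{2j}(E)\leq\dim\Oo_{X,x}/\aaa_j(G)\leq\frac{n^2}{6(r-1)}j^3+O(j^2).$$
Thus $8(r-1)E^3\leq n^2$. For $r=7,3,5$ we have $n=1$, and the left side equals $\frac{48}7,\frac{16}{15},\frac{32}{15}$ respectively. For $r=6$ we have $n=2$, and it equals $\frac{20}3$. Each case is a contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm: maximal}}

\begin{proof}[Proof of Theorem \ref{thm: maximal}]
(1) Let $S$ be a general elephant. By \eqref{eq: elephant}, $a(F,X,S)=1$. Take an effective Cartier divisor $H\ni x$ that does not contain $S$. As $(X,S)$ is plt, the pair $(X,(1-\epsilon)S+\epsilon'H)$ is klt for $0<\epsilon\ll\epsilon'\ll1$, and $F$ has log discrepancy less than $1$ with respect to it.

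By \cite[Corollary 1.4.3]{BCHM10}, there is a $\Qq$-factorial model that extracts only $F$. It carries a crepant klt boundary, so it is of Fano type over $X$. Hence $\bigoplus_m\aaa_m(F)$ is finitely generated \cite{BCHM10}. Choose $m>0$ such that $\aaa:=\aaa_m(F)$ satisfies $\aaa^j=\aaa_{mj}(F)$ for all $j$.

Let $E$ be given by Lemma \ref{lem: threshold} for $(X\ni x,0)$ and $\aaa$, and put $\lambda:=\frac1m\mult_E\aaa$. If $\mult_Fh=j$, then $h^m\in\aaa^j$, so $\mult_Eh\geq\lambda j$. Thus $E\succeq\lambda F$. Moreover,
$$\frac{k_X(E)}{\lambda m}=\ct(X\ni x,0;\aaa)\leq\frac{k_X(F)}{\mult_F\aaa}\leq\frac1{nm},$$
so $\lambda\geq n\,k_X(E)\geq1$.

If $n\,k_X(E)\geq2$, then $E\succeq2F$. The extraction of $E$ is then special, and this contradicts Lemma \ref{lem: colength}. Hence $E\in\mathcal M$ and $E\succeq F$.

(2) By (1), every maximal element is the divisor of a terminal extraction. Conversely, let $Y\to X$ be a terminal extraction of $E\in\mathcal M$, and let $F\neq E$ satisfy $F\succeq E$. For sufficiently divisible $m$ we have $\aaa_m(E)\Oo_Y=\Oo_Y(-mE)$. So $\mult_FE\geq1$. By \eqref{eq: chain}, $k_X(F)\geq k_Y(F)+\frac1n>\frac1n$. Thus $F\notin\mathcal M$.
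\end{proof}

\subsection{Proofs of Theorems \ref{thm: main} and \ref{thm: threshold}}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: threshold}]
Put $\delta:=\mld(X\ni x,B)-1$ and $t:=\ct(X\ni x,B;\fm)$. Let $F$ be a divisor that computes the mld and has the least $k_X(F)$ among such divisors. By Lemma \ref{lem: threshold}, there is a terminal extraction $Y\to X$ of a divisor $E$ with $k_{X,B}(E)=t\mult_E\fm$.

\medskip
\noindent\textbf{Step 1.} By Lemma \ref{lem: types}, $\mult_E\fm\leq2$. Therefore
\begin{equation}\label{eq: sandwich}
t\leq t\mult_F\fm\leq\delta\leq k_{X,B}(E)=t\mult_E\fm\leq2t.
\end{equation}
This proves the inequalities in Theorem \ref{thm: threshold}. If $\mult_E\fm\leq\mult_F\fm$, it also shows that $Y\to X$ is a terminal blow-up of $(X\ni x,B)$.

\medskip
\noindent\textbf{Step 2.} Suppose that $\mult_E\fm>\mult_F\fm$. Then $Y\to X$ is special and $\mult_F\fm=1$. Let $G$ be the Kawamata divisor given by Lemma \ref{lem: order one}. By the definition of $t$ and \eqref{eq: order},
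$$k_{X,B}(G)\geq t\mult_G\fm\geq t\mult_E\fm\cdot\mult_GE=k_{X,B}(E)\mult_GE.$$
So $k_{Y,B_Y}(G)\geq0$ by \eqref{eq: chain}, and Lemma \ref{lem: kawamata} gives $k_{Y,B_Y}(G)\leq k_{Y,B_Y}(F)$. Since $\mult_GE=\mult_FE$, a second use of \eqref{eq: chain} yields $k_{X,B}(G)\leq k_{X,B}(F)=\delta$.

We have $k_X(G)=\frac1n$. By Theorem \ref{thm: maximal}(1), there is a terminal extraction of a divisor $E'\succeq G$ with $k_X(E')=\frac1n$. Then
$$k_{X,B}(E')=\frac1n-\mult_{E'}B\leq\frac1n-\mult_GB\leq\delta.$$
So the extraction of $E'$ is a terminal blow-up of $(X\ni x,B)$.

Thus a terminal blow-up always exists. If $\delta>t$, then $Y\to X$ is special by \eqref{eq: sandwich}. In that case $n\leq2$, and the terminal blow-up we found extracts $E$ or $E'$, of discrepancy $\frac2n$ or $\frac1n$. This proves Theorem \ref{thm: threshold}.

\medskip
\noindent\textbf{Step 3.} It remains to minimize the discrepancy. The log discrepancies of a fixed lc germ form a discrete set: on a log resolution, they are non-negative integral combinations of finitely many non-negative numbers. So there is $\eta>0$ such that no divisor over $X\ni x$ has $k_{X,B}\in(\delta,\delta+\eta)$.

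Choose $\epsilon\in(0,1)$ with $\epsilon\mult_FB<\eta$. By Steps 1 and 2, the germ $(X\ni x,(1-\epsilon)B)$ has a terminal blow-up. Its divisor $E''$ satisfies
$$k_{X,B}(E'')+\epsilon\mult_{E''}B\leq\delta+\epsilon\mult_FB<\delta+\eta.$$
Hence $k_{X,B}(E'')=\delta$, and then $\mult_{E''}B\leq\mult_FB$. So $E''$ computes $\mld(X\ni x,B)$, and $k_X(E'')\leq k_X(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: bounded}]
By \cite[Theorem 1.2]{HLL22}, there is $l=l(\Gamma)$ such that some divisor $F$ computing the mld has $a(F,X,0)\leq l$. Now apply Theorem \ref{thm: main}.
\end{proof}

\begin{rem}\label{rem: sharp}
Special extractions exist. A known example is the weighted blow-up of $x_1^2+x_2^3+x_3^5+x_4^7=0$ with weights $(7,5,3,2)$, which falls under case (ii).

Given a special extraction $f\colon Y\to X$, take a general $D\in|-mE|$ with $m$ large and divisible, and put $B:=\frac{k_X(E)-\epsilon}mf_*D$ for small $\epsilon>0$. Then $k_{X,B}(E)=\epsilon$. The divisor $D$ is smooth and avoids the singular points of $Y$. So on all other divisors over $X\ni x$, the function $k_{Y,B_Y}$ is bounded below by a positive constant independent of $\epsilon$. By \eqref{eq: chain}, $\mld(X\ni x,B)=1+\epsilon$ for small $\epsilon$, while $t\leq\frac\epsilon2$. Hence the upper bound in Theorem \ref{thm: threshold} is attained.
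\end{rem}

\section{An example and a question}\label{sec: questions}

Theorem \ref{thm: main} does not extend to dimension four.

\begin{exa}\label{exa: fourfold}
Let
$$o\in X:=(x_1^4+x_2^4+x_3^4+x_4^6+x_5^3=0)\subset\Cc^5,$$
and let $f\colon Y\to X$ be the weighted blow-up with weights $(1,1,1,1,2)$. Its exceptional divisor $F=(x_1^4+x_2^4+x_3^4=0)\subset\mathbb P(1,1,1,1,2)$ is integral, and $K_Y=f^*K_X+F$.

The variety $Y$ is smooth outside the curve $C:=(x_1=x_2=x_3=0)\subset F$. This curve is covered by two charts of the form
$$y_1^4+y_2^4+y_3^4+\tau^2u=0,\qquad F=(\tau=0).$$
In the first, $u=1+y_5^3$. In the second, $u=1+y_4^6$, and we divide by $\frac12(1,1,1,1,1)$. In particular, $Y$ is normal.

Let $g\colon Z\to Y$ be the weighted blow-up of $C$ with weights $(1,1,1,2)$ on $(y_1,y_2,y_3,\tau)$, and let $E$ be its exceptional divisor. Then
$$K_Z=g^*K_Y,\qquad g^*F=F_Z+2E.$$
Up to permuting $y_1,y_2,y_3$, the orbifold charts of $Z$ are
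$$1+z_2^4+z_3^4+\sigma^2u=0\qquad\text{and}\qquad z_1^4+z_2^4+z_3^4+u=0,$$
with one more coordinate that defines $E$. They are smooth because $u$ has simple zeros. The non-trivial stabilizers have order $2$. They give points of type $\frac12(1,1,1,0)$ in charts of the first form, and of type $\frac12(1,1,1,1)$ in charts of the second form. So $Z$ is terminal, it is smooth outside $E$, and $2E$ is Cartier.

We have $a(F,X,0)=2$ and $a(E,X,0)=3$. Any other prime divisor $F'$ over $X\ni o$ is exceptional over $Z$, and $\mult_{F'}(F_Z+2E)\geq1$. Hence
$$a(F',X,0)=a(F',Z,0)+\mult_{F'}(F_Z+2E)>2.$$
So $X$ is terminal, $\mld(X\ni o)=2$, and $F$ is the only divisor computing it. The only normal model on which $F$ is the exceptional locus and $-F$ is relatively ample is $\operatorname{Proj}\bigoplus_mf_*\Oo_Y(-mF)=Y$. But $a(E,Y,0)=1$, so $Y$ is not terminal. Thus $X\ni o$ has no terminal blow-up.
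\end{exa}

In dimension three, the following case of \cite[Question 7.3]{HLL22} is not covered by our argument, which needs the baskets of terminal singularities.

\begin{ques}
Let $(X\ni x,B)$ be a threefold germ such that $X$ is klt but not terminal, and $\mld(X\ni x,B)>1$. Is the mld computed by the exceptional divisor of a divisorial contraction?
\end{ques}

\end{document}
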